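\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Brur}{\Br_{\mathrm{ur}}}
\newcommand{\qz}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
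\newcommand{\fp}{\mathfrak{p}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Bdiv}{B_{\mathrm{div}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title[The fibration theorem behind solvable descent]{A Short Proof of the Fibration Theorem\\ behind Solvable Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demeio proved a fibration theorem for torus-equivariant families of rationally connected varieties over a quasi-trivial torus. He deduced solvable descent, and with it the Grunwald problem for solvable groups up to the Brauer--Manin obstruction. We give a short proof of his fibration theorem, in a form that also approximates at the archimedean places.

One variation formula and three primes from Dirichlet's theorem give locally soluble fibers, and at the same time control the classes that extend geometrically to the total space. The remaining classes are handled by applying the same result to a fiber product of translates of the family. The proof uses no R\'edei symbols, half-spin symbols, Hecke equidistribution or cochain computations.
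\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:intro}

We give a short proof of the fibration theorem of Demeio \cite{Dem}, stated below as Theorem \ref{Thm:main}. Through the descent method of Harpaz and Wittenberg \cite{HW20,HW24}, that theorem yields:

\begin{theorem}[{\cite[Theorem 1.1]{Dem}}]\label{Thm:hom}
Let $K$ be a number field and $G$ a semisimple simply connected $K$-group. If the geometric stabilizers of a homogeneous space $X$ of $G$ are finite and solvable, then the closure of $X(K)$ in $X(K_\Omega)$ is $X(K_\Omega)^{\Brur X}$.
\end{theorem}

\runin{The Grunwald Problem.} This problem asks for a Galois extension of $K$ with a given finite group $H$ and given completions at finitely many places. It amounts to weak approximation on $\mathrm{SL}_n/H$, which can fail already for $H=\mathbb Z/8\mathbb Z$. By Theorem \ref{Thm:hom}, the Brauer--Manin obstruction explains every failure when $H$ is solvable. Earlier work covered:
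\begin{itemize}
\item abelian groups (Wang \cite{Wang});
\item solvable groups whose order is prime to the number of roots of unity in $K$ (Neukirch \cite{Neu});
\item iterated semidirect products of abelian groups (Harari \cite{Har07});
\item supersolvable groups (Harpaz and Wittenberg \cite{HW20}).
\end{itemize}
Without local conditions, solvable groups had been realized by Shafarevich \cite{Sha}.

The passage from the fibration theorem to solvable descent and to Theorem \ref{Thm:hom} is short, and we do not repeat it; see \cite{HW24} and \cite[Section 4]{Dem}. Nearly all of \cite{Dem} is spent on the fibration theorem itself, which is our subject.

\begin{theorem}[Main Theorem, {\cite[Theorem 1.4]{Dem}}]\label{Thm:main}
Let $K$ be a number field and $T\to Q$ an epimorphism of $K$-tori, with $Q$ quasi-trivial. Let $V$ be a variety with an action of $T$, and $V\to Q$ a smooth $T$-equivariant morphism whose fibers are rationally connected. Then
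\[
V(K_\Omega)_\bullet^{\Brur V}=\overline{\bigcup_{q\in Q(K)}V_q(K_\Omega)_\bullet^{\Brur V_q}}.
\]
\end{theorem}

Harpaz and Wittenberg had obtained this under a splitting hypothesis \cite[Th\'eor\`eme 4.2]{HW20}, and in general conditionally on \cite[Conjecture 9.1]{HW16}. To our knowledge, the only earlier unconditional proof is Demeio's. We use no result of \cite{Dem}. The standard theorems on which we rely are listed in Section \ref{Sec2}.

We actually prove the equality without the subscripts $\bullet$, that is, with true approximation at the archimedean places (Theorem \ref{Thm:strong}). This also contains the refinement \cite[Theorem 3.1]{Dem}.

\runin{The fibration method.} After compactifying the fibers we have a morphism $f:X\to Q$. We must find a rational fiber that has points everywhere locally and on which the Brauer--Manin obstruction vanishes. The Brauer groups of most fibers are generated, modulo constants, by the group $B=H^0(Q,R^2f_*\mu_\infty)$. It has subgroups
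\[
B_1\subset B_2\subset B,
\]
made of the classes that come from $X$ and from $X_{\oK}$, respectively. Harari's formal lemma applies only to $B_1$, and the difficulty is that $B_1$ may be smaller than $B$.

Demeio first reduces, by base changes, to a situation where the classes of $B_2$ have representatives with explicit residues, and he evaluates these by half-spin symbols. For $B/B_2$ he computes a third difference of the obstruction with \v Cech cochains, identifies it with a combination of R\'edei symbols, and builds grids on which these symbols are prescribed. We replace the first step by a single formula, and we deduce the second step from the first.

\runin{Outline of the paper and strategy of the proof.}

Section \ref{Sec:strong} reduces the theorem to projective fibrations over $Q=R_{E/K}\Gm$, with $E$ a field. Because of the torus action, local points need to be prescribed only up to their orbits. This makes archimedean approximation automatic.

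Section \ref{Sec:hor} introduces the group $B$. Section \ref{Sec:aux} fixes a finite group $\cA$ of geometric lifts of elements of $B_2$, a multi-section and a large field $L$. Its main point is that the second difference of a class in $\cA$ descends to $K$ once an explicit sum of symbols is added.

Section \ref{Sec:cyc} proves that the obstruction on $B_2$ can be made equal to \emph{any} character of $B_2/B_1$ (Theorem \ref{Thm:cyc}). We attach to a parameter $a\in L$ a character $\Phi(a)$ of $\cA$. It is defined even when the corresponding fiber is not locally soluble, and its second difference is a sum of power residue symbols. A product of three suitable primes then gives a locally soluble fiber with the required value of $\Phi$.

Section \ref{Sec:proof} finishes the proof. The difference of two translates of a class in $B$ belongs to the group $B_2$ of the fiber product of the two translated families. So Theorem \ref{Thm:cyc}, applied to a fiber product of several translates, prescribes the differences between the obstructions on several fibers of $f$. We let these differences run through all characters of $B/B_2$, and then one of the obstructions is zero.

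\medskip

Several ideas are borrowed. The separation of classes by their image in $H^3(Q_{\oK})$, the multi-section obtained from \cite{GHS}, and the plan of varying the obstruction from fiber to fiber are Demeio's. The group $B$ is that of Bright, Browning and Loughran \cite[Section 5]{BBL}, and specialization arguments like Lemma \ref{Lem:B}(ii) go back to Harari \cite{Har94}. Norms from a larger quasi-trivial torus are used in \cite{HW20}. Products of split primes whose conjugates are power residues come from Shafarevich \cite{Sha}; see also \cite{SW}. According to \cite{Dem}, Harpaz and Wittenberg independently used such products to construct local points, in unpublished work. Forcing a value of a function by prescribing its differences is a principle of Smith \cite{Smi}, brought to this problem in \cite{Dem}. We need only its obvious first-order case. The new ingredients are the function $\Phi$ with its variation formula, and the argument of Section \ref{Sec:proof}.

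\runin{Concept map.} The implications are as follows; Theorem \ref{Thm:cyc} is used twice in Section \ref{Sec:proof}.
\[
\text{Prop.\ \ref{Prop:aux}}\xrightarrow{\ \S\ref{Sec:cyc}\ }
\text{Thm.\ \ref{Thm:cyc}}\xrightarrow{\ \S\ref{Sec:proof}\ }
\text{Thm.\ \ref{Thm:red}}\xrightarrow{\ \S\ref{Sec:strong}\ }
\text{Thms.\ \ref{Thm:strong}, \ref{Thm:main}}\xrightarrow{\text{\cite{HW24,Dem}}}
\text{Thm.\ \ref{Thm:hom}}.
\]

\section{Notation and terminology}\label{Sec2}

\subsection{Arithmetic}

We fix a number field $K$ and put $\Gamma_K=\Gal(\oK/K)$. Its finite extensions are taken inside $\oK$. We write $K_\Omega=\prod_vK_v$, and $\A_K$ for the ad\`eles. If $S$ is a finite set of places of $K$ containing the archimedean ones and $L/K$ is finite, then $\cO_{L,S}$ is the ring of $S$-integers of $L$, and $L_S=\prod_{v\in S}L\otimes_KK_v$. For an abelian group $A$ we put $A^\vee=\Hom(A,\qz)$.

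\runin{Class field theory.} Besides the reciprocity law for $\Br K$, we use three facts. In the first two, $L/K$ is Galois and $S$ is as above.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} (Dirichlet's theorem.) Fix a coset of an open subgroup of $L_S^*$, and non-zero residues modulo finitely many primes of $\cO_{L,S}$. There is a prime element of $\cO_{L,S}$ that lies in this coset and has these residues. The place of $K$ below it can be taken completely split in $L$ and outside any given finite set.

This restates the fact that each class modulo an open subgroup of the id\`ele class group of $L$ contains infinitely many primes of degree one.

\item\label{C2} Let $K\subset E\subset L$, and assume $\Pic\cO_{L,S}=0$. Let $(q_w)\in E_S^*$ satisfy $\sum_{w}\inv_w(\chi\cup q_w)=0$ for every character $\chi$ of $\Gal(L/E)$. Then $(q_w)=c\,N_{L/E}(\xi)$ with $c\in\cO_{E,S}^*$ and $\xi\in L_S^*$.

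Indeed, extend $(q_w)$ by $1$ outside $S$. By Artin reciprocity, this id\`ele is the product of some $c\in E^*$ and the norm of an id\`ele of $L$. As $\Pic \cO_{L,S}=0$, the latter id\`ele can be taken to be a unit outside $S$, and then so is $c$.

\item\label{C3} (Tate.) Every number field $F$ has $H^2(F,\qz)=0$ \cite[\S6]{Ser} and $H^3(F,\Gm)=0$ \cite[VII.11.4]{CF}.
\end{enumerate}

\subsection{Geometry and arithmetic geometry}

Varieties are separated, and $\bar Z$ means $Z_{\oK}$. A smooth variety is \emph{rationally connected} if it is geometrically integral and its smooth compactifications are geometrically rationally connected. The Brauer group of such a compactification is $\Brur Z$. The closed subset $Z(K_\Omega)^{\Brur Z}$ of $Z(K_\Omega)=\prod_vZ(K_v)$ consists of the $(x_v)$ with $\sum_v\inv_v\beta(x_v)=0$ for all $\beta\in\Brur Z$. A subscript $\bullet$ means that each archimedean factor is replaced by its set of connected components. Every Brauer class is locally constant on $Z(K_v)$. We also use:

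\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} Let $Y$ be smooth, projective and rationally connected over $K$. Then $\bar Y$ is simply connected, $\Pic\bar Y$ is free of finite rank, and $\Br\bar Y$ and $\Br Y/\im\Br K$ are finite (\cite[Corollary 4.18]{Deb}, \cite[Section 5.5]{CTS}). Consequently, for almost all $v$, every element of $\Br Y$ is constant on $Y(K_v)$.

\item\label{G2} (\cite[Theorem 1.1 and Corollary 1.3]{GHS}.) Over $\oK$, a projective morphism onto a smooth curve with rationally connected general fiber has a section. If the base and the general fiber of a dominant morphism of integral varieties are rationally connected, so is the total space.

\item\label{G3} (Formal lemma: \cite[Corollaire 2.6.1]{Har94}, \cite[Theorem 13.4.3]{CTS}.) Let $Z$ be smooth and geometrically integral, $x\in Z(K_\Omega)^{\Brur Z}$, and $S_1$ a finite set of places. Given finitely many classes $\beta\in\Br Z$, there are a finite set $S\supset S_1$ and points $x'_v\in Z(K_v)$, $v\in S$, such that $x'_v=x_v$ for $v\in S_1$ and $\sum_{v\in S}\inv_v\beta(x'_v)=0$ for each $\beta$.

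\item\label{G4} (Lang--Weil and Hensel.) A smooth projective morphism of $K$-varieties with geometrically integral fibers, spread out over some $\cO_{K,S}$, is surjective on $\cO_v$-points for almost all $v$.
\end{enumerate}

\subsection{Cohomology}

We write $H^k(Z)$ for the \'etale cohomology group $H^k(Z,\mu_\infty)$. For a smooth variety $Z$ over a field of characteristic $0$, Kummer theory gives
\begin{equation}\label{Eq:Kummer}
0\to\Pic Z\otimes\qz\to H^2(Z)\to\Br Z\to0.
\end{equation}
In particular $H^2(F)=\Br F$ for a field $F$, and we evaluate elements of $H^2(Z)$ at points as we do Brauer classes. By \ref{C3}, $H^3(F)=0$ for a number field $F$. Since $H^k(\bar Z)=\varinjlim_LH^k(Z_L)$, finitely many classes and identities over $\oK$ descend to every large enough finite extension $L/K$.

\runin{Symbols.} Let $e\in(\qz)(1-k)$ be killed by $m$, and view it as a map $\mu_m^{\otimes k}\to\mu_\infty$. Given units $u_1,\dots,u_k$ on a scheme over $K(\mu_m)$, we write $e\{u_1,\dots,u_k\}\in H^k$ for the image under $e$ of the cup product of their Kummer classes.

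When $k=2$ we may also view $e$ as a map $\mu_m\to\qz$. Let $\fp\nmid m$ be a prime of a number field containing $\mu_m$, and $u$ a unit at $\fp$. The $m$-th power residue symbol $\leg{\cdot}{\fp}$ identifies $\mathbb F_\fp^*/\mathbb F_\fp^{*m}$ with $\mu_m$. We fix its sign so that
\begin{equation}\label{Eq:tame}
\inv_\fp e\{u,u'\}=v_\fp(u')\cdot e\leg{u}{\fp}.
\end{equation}

\runin{Quasi-trivial tori.} Let $Q=R_{E/K}\Gm$, with $E$ a field. Its characters have a basis $(y_i)_{i\in I}$, where $I=\Hom_K(E,\oK)$ and $y_i(q)=i(q)$ for $q\in Q(K)=E^*$. The group $\Gamma_K$ permutes this basis transitively. We write $1\in I$ for the inclusion, and order $I$ so that $1$ comes first. An element $\sigma\in\Gamma_K$ used as an index in $I$ stands for $\sigma|_E$. Let $\iota:\mathbb G_{\mathrm m,\oK}\to\bar Q$ be the cocharacter with $y_1(\iota(u))=u$ and $y_i(\iota(u))=1$ for $i\ne1$.

Over $\oK$ symbols are alternating, and the K\"unneth formula gives
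\begin{equation}\label{Eq:torus}
H^k(\bar Q)=\bigoplus_{i_1<\dots<i_k}(\qz)(1-k)\,\{y_{i_1},\dots,y_{i_k}\}.
\end{equation}
The same holds for any torus and any basis of its characters. We identify a class $\omega=\sum_{i<j}\omega_{i,j}\{y_i,y_j\}\in H^2(\bar Q)$ with the alternating matrix $(\omega_{i,j})_{i,j\in I}$. Then $(\rho\omega)_{\rho i,\rho j}=\rho(\omega_{i,j})$ for $\rho\in\Gamma_K$.

\section{Main Theorem, stronger variant}\label{Sec:strong}

Theorem \ref{Thm:main} follows from the next statement by projecting to the archimedean connected components.

\begin{theorem}\label{Thm:strong}
Under the hypotheses of Theorem \ref{Thm:main},
\[
V(K_\Omega)^{\Brur V}=\overline{\bigcup_{q\in Q(K)}V_q(K_\Omega)^{\Brur V_q}}\qquad\text{in }V(K_\Omega).
\]
\end{theorem}

We reduce it to a statement about orbits.

\begin{definition}
A \emph{standard fibration} is a smooth projective morphism $f:X\to Q=R_{E/K}\Gm$ with rationally connected fibers, where $E$ is a field, together with an integer $n\geq1$ and an action of $Q$ on $X$ such that $f(t\cdot x)=t^nf(x)$. For $x,x'\in X(K_\Omega)$ and a set of places $S$, we write $x'\sim_Sx$ if $x'_v\in Q(K_v)\cdot x_v$ for all $v\in S$.
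\end{definition}

\begin{theorem}\label{Thm:red}
Let $f:X\to Q$ be a standard fibration, $x\in X(K_\Omega)^{\Brur X}$, and $S$ a finite set of places. There are $q\in Q(K)$ and $x'\in X_q(\A_K)^{\Br X_q}$ with $x'\sim_Sx$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:strong} assuming Theorem \ref{Thm:red}]
The inclusion $\supset$ holds because $\Brur$ is functorial and the left side is closed. We prove $\subset$ in three steps.

First consider a standard fibration. Given $x$ and $S$, take $q$ and $x'$ as in Theorem \ref{Thm:red}, and write $x_v=t_v\cdot x'_v$ for $v\in S$. Choose $t\in Q(K)=E^*$ close to the $t_v$. It induces an isomorphism $X_q\cong X_{t^nq}$. So $t\cdot x'$ lies in the Brauer--Manin set of $X_{t^nq}$, and it is close to $x$ at $S$.

Next let $V$ be arbitrary and $Q=R_{E/K}\Gm$, with $E$ a field. Tori are semisimple up to isogeny, so some homomorphism $Q\to T$ lifts a power map $[n]:Q\to Q$ with $n\geq 1$. Thus $Q$ acts on $V$, and $V=(Q\times V_1)/Q[n]$. Choose a $Q[n]$-stable dense affine open $Y^0\subset V_1$. Embed it equivariantly in a linear representation, take the projective closure, and resolve the singularities equivariantly \cite[Theorem 3.36 and Proposition 3.9.1]{Kol}. This gives a smooth projective equivariant compactification $Y$ of $Y^0$. Then $X=(Q\times Y)/Q[n]$ is a standard fibration. The variety $V^0=(Q\times Y^0)/Q[n]$ is open in both $V$ and $X$, and dense in all their fibers.

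If $Z^0$ is a dense open subset of a smooth rationally connected variety $Z$, then $Z^0(K_\Omega)^{\Brur Z}$ is dense in $Z(K_\Omega)^{\Brur Z}$, by \ref{G1} and the implicit function theorem. This applies to the fibers and, by \ref{G2}, to the total spaces. So the inclusion passes from $X$ to $V^0$, and from $V^0$ to $V$.

Finally, if $Q=Q_1\times Q_2$ with both factors quasi-trivial and non-trivial, we use induction on $\dim Q$. The fibers of $V\to Q_1$ are rationally connected by \ref{G2}. For $q_1\in Q_1(K)$, the morphism $V_{q_1}\to Q_2$ is equivariant under the identity component of $\Ker(T\to Q_1)$, which surjects onto $Q_2$. Apply the theorem to $V\to Q_1$ and then to each $V_{q_1}\to Q_2$.
\end{proof}

From now on, $f:X\to Q$ is a standard fibration.

\section{Horizontal classes}\label{Sec:hor}

This section introduces the group that controls the Brauer groups of the fibers of $f$.

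\begin{lemma}\label{Lem:Leray}
Let $p:Z\to M$ be a smooth projective morphism with rationally connected fibers, where $M$ is a variety over a field of characteristic $0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is an exact sequence, functorial in $Z\to M$,
\[
0\to H^2(M)\to H^2(Z)\to H^0(M,R^2p_*\mu_\infty)\xrightarrow{\ \partial\ }H^3(M)\to H^3(Z).
\]
\item If $M$ is a quasi-trivial $K$-torus, then $H^2(Z)\to H^2(\bar Z)^{\Gamma_K}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The geometric fibers are connected and simply connected, so $p_*\mu_\infty=\mu_\infty$ and $R^1p_*\mu_\infty=0$. The Leray spectral sequence gives (i). In (ii), it also gives $H^1(\bar Z)=H^1(\bar M)=\widehat M\otimes\qz$, where the character group $\widehat M$ is a permutation module. By Shapiro's lemma and \ref{C3}, both $H^2(K,H^1(\bar Z))$ and $H^3(K,\mu_\infty)$ vanish. These groups receive the Hochschild--Serre differentials leaving $H^2(\bar Z)^{\Gamma_K}$.
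\end{proof}

We regard $H^2(M)$ as a subgroup of $H^2(Z)$.

\begin{definition}
The group of \emph{horizontal classes} is $B=B(X)=H^0(Q,R^2f_*\mu_\infty)$. Let $\bar\partial$ be the composite of $\partial:B\to H^3(Q)$ and $H^3(Q)\to H^3(\bar Q)$. We put
\[
B_1=B_1(X)=\Ker\partial,\qquad B_2=B_2(X)=\Ker\bar\partial.
\]
\end{definition}

We write $[\alpha]$ for the image of $\alpha\in H^2(\bar X)$ in $H^0(\bar Q,R^2f_*\mu_\infty)$. The Galois invariants of the latter group form $B$. Thus $B_2$ consists of the elements of $B$ of the form $[\alpha]$, and $B_1$ is the image of $H^2(X)$.

Let $q\in Q(K)$ and $b\in B$. Since $H^3(K)=0$, Lemma \ref{Lem:Leray}(i) shows that the value of $b$ at $q$ lifts to a class $b_q\in H^2(X_q)$, unique up to $\Br K$. We obtain a homomorphism $B\to\Br X_q/\im\Br K$ and a pairing
\[
(b,x)_{\BM}=\sum_v\inv_vb_q(x_v),\qquad x\in X_q(\A_K).
\]

\begin{lemma}\label{Lem:B}
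Let $\Bdiv$ be the maximal divisible subgroup of $B$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The group $\Bdiv$ has finite index in $B$, is contained in $B_1$, and maps to zero in $\Br X_q/\im\Br K$ for every $q\in Q(K)$.
\item Let $F/K$ be a large enough finite Galois extension. If the $y_i(q)$, $i\in I$, are linearly independent over $\mathbb Z/n\mathbb Z$ in $F^*/F^{*n}$, then $B\to\Br X_q/\im\Br K$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X_1$. By \eqref{Eq:Kummer} and \ref{G1}, the group $H^2(\bar Y)$ has the divisible subgroup $\Pic\bar Y\otimes\qz$ of finite index, and $\Gamma_K$ acts on $H^2(\bar Y)$ through a finite quotient. Let $F$ contain $E$ and $\mu_n$, and be so large that $\Gamma_F$ acts trivially and $Y(F)\neq\emptyset$. Then $[n]:Q_F\to Q$ is a connected Galois cover, with group $G$ say. Over this cover $X$ becomes $Q_F\times_F Y_F$. So $f$ acquires a section, $R^2f_*\mu_\infty$ becomes constant, and $B=H^2(\bar Y)^G$.

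(i) The image of $\Pic\bar Y\otimes\qz$ under $\sum_{g\in G}g$ is a divisible subgroup of $B$, and the quotient has finite exponent. Hence $B$ is the direct sum of $\Bdiv$ and a group of finite exponent. A subgroup of $H^2(\bar Y)$ of finite exponent is finite. Next, $\partial B$ dies on the cover, because of the section, so it is killed by $\#G$. The group $\Br X_q/\im\Br K$ is finite. A divisible group maps trivially to both.

(ii) The hypothesis says that the fiber of the cover above $q$ is connected. So $\Gamma_K$ acts on $H^2(\bar X_q)$ through the whole of $G$, and $B=H^2(\bar X_q)^{\Gamma_K}=H^2(X_q)/\Br K$. Now use \eqref{Eq:Kummer}.
\end{proof}

\section{A multi-section and auxiliary classes}\label{Sec:aux}

All the geometry needed in Section \ref{Sec:cyc} is collected in Proposition \ref{Prop:aux} below. We first set up its notation.

\runin{The group $\cA$.} The group $H^2(\bar X)$ is torsion and $B_2/\Bdiv$ is finite. So there is a finite subgroup $\cA'\subset H^2(\bar X)$ with $[\cA']+\Bdiv=B_2$. Put
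\[
\ell=\#\cA',\qquad m=n\ell,\qquad \cA=\cA'+H^2(\bar Q)[m].
\]
The group $\cA$ is finite and killed by $m$. For $\alpha\in\cA$ and $\sigma\in\Gamma_K$ we have $[\sigma\alpha]=[\alpha]$, so that $\sigma\alpha-\alpha\in H^2(\bar Q)[m]$. Define
\[
r_\sigma(\alpha)=(\sigma\alpha-\alpha)_{\sigma,1}\in\Hom(\mu_m,\qz),\qquad \cA_0=\bigcap_{\sigma}\Ker r_\sigma\subset\cA.
\]

\runin{The field $L$.} Let $L/K$ be a finite Galois extension containing $E$ and $\mu_m$, with group $\Gamma$. For $L$ large, $\cA$ lifts isomorphically to a subgroup of $H^2(X_L)$, in such a way that each $e\{y_i,y_j\}\in H^2(\bar Q)[m]$ lifts to the symbol of the same name. We fix such a lift, keep it when $L$ is enlarged, and identify $\cA$ with it. In particular, $\sigma\alpha\in H^2(\bar X)$ and $r_\sigma$ depend only on the image of $\sigma$ in $\Gamma$.

Let $P=R_{L/K}\Gm$, with characters $z_\sigma$, $\sigma\in\Gamma$, so that $z_\sigma(a)=\sigma a$ for $a\in P(K)=L^*$. The norm $N:P\to Q$ satisfies $y_i\circ N=\prod_{\sigma|_E=i}z_\sigma$.

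\runin{Second differences.} Let $M=Q\times Q\times P$, with coordinates $(y,y',z)$. Let $W\subset M\times X^4$ be defined by
\[
f(x_1)=yN(z),\qquad f(x_2)=y,\qquad f(x_3)=y'N(z),\qquad f(x_4)=y'.
\]
The morphism $W\to M$ is smooth and projective, with rationally connected fibers. Let $p_k:W\to X$ be the four projections, and $(\varepsilon_1,\dots,\varepsilon_4)=(1,-1,-1,1)$. Put $\Delta=\sum_k\varepsilon_kp_k^*$, and for $\alpha\in\cA$ put
\begin{equation}\label{Eq:eta}
\eta_\alpha=\sum_{\sigma\in\Gamma}\sum_{j\in I}(\sigma\alpha-\alpha)_{\sigma,j}\,\{z_\sigma,\,y_j/y'_j\}\in H^2(M_L).
\end{equation}
The terms with $\sigma=1$ are zero.

\begin{proposition}\label{Prop:aux}
The following hold for all large enough $L$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is an $L$-morphism $g:(\Gm\times Q)_L\to X_L$ with $f(g(u,t))=\iota(u)t^m$ and $g^*\cA=0$.
\item Each $\alpha\in\cA_0$ can be written in $H^2(X_L)$ as $\beta_\alpha+\lambda_\alpha$, where $\beta_\alpha\in H^2(X)$ and $\lambda_\alpha$ is a sum of symbols $e\{y_i,y_j\}$ with $me=0$ and $i,j\neq1$.
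\item For each $\alpha\in\cA$, the class $\Delta\alpha+\eta_\alpha\in H^2(W_L)$ is the restriction of a class $\gamma_\alpha\in H^2(W)$.
\end{enumerate}
\end{proposition}

It is enough to prove (a) and (b) with $\oK$ in place of $L$.

\begin{proof}[Proof of {\rm(a)}]
Applying \ref{G2} to the pullback of $f$ along $\iota$, we find a morphism
\begin{equation}\label{Eq:s}
s:\mathbb G_{\mathrm m,\oK}\to\bar X\qquad\text{with}\qquad f\circ s=\iota.
\end{equation}
Set $g(u,t)=t^\ell\cdot s(u)$. By \eqref{Eq:torus}, pullback along $(u,t)\mapsto(u,t^\ell)$ multiplies each summand of $H^2(\mathbb G_{\mathrm m,\oK}\times\bar Q)$ by $\ell$ or $\ell^2$, so it kills the $\ell$-torsion. Since $g$ factors through this map, $g^*\cA'=0$. In the same way $f\circ g$ factors through $(u,t)\mapsto(u,t^m)$, so $g^*$ kills $H^2(\bar Q)[m]$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
For $\sigma,\tau\in\Gamma_K$ we have $(\sigma\alpha-\tau\alpha)_{\sigma,\tau}=\tau(r_{\tau^{-1}\sigma}(\alpha))=0$. So we may define
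\[
\lambda_{\sigma,\tau}=(\alpha-\sigma\alpha)_{\sigma,\tau}=(\alpha-\tau\alpha)_{\sigma,\tau}.
\]
The first expression depends on $\tau$ only through $\tau|_E$, and the second depends on $\sigma$ only through $\sigma|_E$. Hence $\lambda$ is a matrix indexed by $I\times I$. It is alternating, it is killed by $m$, and its row $1$ is zero. Let $\lambda_\alpha\in H^2(\bar Q)$ be the corresponding class, and $\beta=\alpha-\lambda_\alpha$.

By construction, row $\sigma$ of $\beta-\sigma\alpha$ is zero for every $\sigma\in \Gamma_K$. Applying $\rho\in\Gamma_K$ shows that $\rho\beta$ has the same property. So every row of $\rho\beta-\beta$ is zero. Thus $\beta$ is Galois invariant, and it comes from $H^2(X)$ by Lemma \ref{Lem:Leray}(ii).
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Expanding the symbols by bilinearity gives
\[
\Delta\omega=\sum_{\sigma,j}\omega_{\sigma,j}\{z_\sigma,\,y_j/y'_j\}\qquad\text{for }\omega\in H^2(\bar Q).
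\]
Therefore the class
\[
\Delta\alpha'+\sum_{\sigma,j}(\sigma\alpha-\alpha')_{\sigma,j}\{z_\sigma,\,y_j/y'_j\}\in H^2(\bar W)
\]
is the same for all $\alpha'\in\alpha+H^2(\bar Q)$. For $\alpha'=\alpha$ it is $\Delta\alpha+\eta_\alpha$. An element $\rho\in\Gamma_K$ carries the expression for $\alpha'=\alpha$ to the expression for $\alpha'=\rho\alpha$. So the class is Galois invariant, and by Lemma \ref{Lem:Leray}(ii) it comes from some $\gamma_\alpha\in H^2(W)$.

The identities $\gamma_\alpha=\Delta\alpha+\eta_\alpha$ hold over every large enough Galois extension $L'/K$ containing $L$. Replacing $L$ by $L'$ replaces $W$ by its base change along the norm $R_{L'/K}\Gm\to P$. This norm pulls $z_\sigma$ back to $\prod_{\sigma'|_L=\sigma}z_{\sigma'}$, so it pulls $\Delta\alpha$ and $\eta_\alpha$ back to their analogues for $L'$. The pullback of $\gamma_\alpha$ then satisfies (c) for $L'$.
\end{proof}

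\section{Cyclic approximation}\label{Sec:cyc}

\subsection{Main result}

This section is devoted to the following theorem.

\begin{theorem}\label{Thm:cyc}
Let $f:X\to Q$ be a standard fibration, $x\in X(K_\Omega)^{\Brur X}$, and $S_0$ a finite set of places. Let $\varphi:B_2\to\qz$ be a homomorphism that vanishes on $B_1$. There are $q\in Q(K)$ and $x'\in X_q(\A_K)$ such that $x'\sim_{S_0}x$ and
\[
(b,x')_{\BM}=\varphi(b)\qquad\text{for all }b\in B_2.
\]
\end{theorem}

Fix $L$, $g$, $\beta_\alpha$, $\lambda_\alpha$ and $\gamma_\alpha$ as in Proposition \ref{Prop:aux}. Let $\cH\subset\cA^\vee$ be the annihilator of $\cA_0$. We view $\varphi$ as the character $\alpha\mapsto\varphi([\alpha])$ of $\cA$. Proposition \ref{Prop:aux}(b) gives $[\cA_0]\subset B_1$, so $\varphi\in\cH$.

\subsection{Parameters}

Choose a finite set $S\supset S_0$ that contains the archimedean places, those dividing $m$ and those ramified in $L$. Take it so large that:
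\begin{itemize}
\item $\Pic\cO_{L,S}=0$;
\item $f$ has a smooth projective model over the $\cO_{K,S}$-torus extending $Q$, and this model is surjective on $\cO_v$-points for all $v\notin S$, as in \ref{G4};
\item the classes $\alpha$, $\beta_\alpha$ and $\gamma_\alpha$ extend to the resulting models of $X_L$, $X$ and $W$.
\end{itemize}
These classes then vanish on integral local points outside $S$. By \ref{G3}, after enlarging $S$ and changing $x_v$ at the new places, we may also assume that
\begin{equation}\label{Eq:formal}
\sum_{v\in S}\inv_v\beta(x_v)=0
\end{equation}
when $\beta=\beta_\alpha$ with $\alpha\in\cA_0$, and when $\beta=\cores_{E/K}(\chi\cup y_1)$ with $\chi$ a character of $\Gal(L/E)$. By \ref{C2}, the second set of conditions gives
\[
(f(x_v))_{v\in S}=c\,N(\xi),\qquad c\in\cO_{E,S}^*,\quad\xi\in L_S^*=\prod_{v\in S}P(K_v).
\]

For $v\in S$ and $u\in P(K_v)$, put $x_v(u)=N(u)\cdot x_v$. This point lies above $cN(\xi_vu^n)$. For $u,u',w\in P(K_v)$, the quadruple
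\begin{equation}\label{Eq:quad}
\bigl(x_v(uw),\,x_v(u),\,x_v(u'w),\,x_v(u')\bigr)
\end{equation}
defines a point of $W(K_v)$ with $z=w^n$, which depends continuously on $(u,u',w)$. Choose an open subgroup $U_v\subset P(K_v)$ such that, as $u,u',w$ vary in $U_v$, each $\beta_\alpha$ is constant on the points $x_v(u)$ and each $\gamma_\alpha$ is constant on the points \eqref{Eq:quad}. Any small open subgroup will do if $v$ is finite, and the identity component will do if $v$ is archimedean. Let $U=\prod_{v\in S}U_v$. The subgroup $U^n$ of $n$-th powers is open in $L_S^*$.

\begin{definition}
A \emph{parameter} is a non-zero $a\in\cO_{L,S}$ such that $N_{L/K}(a)$ generates a square-free ideal of $\cO_{K,S}$, together with an element $u\in U$ such that $a=\xi u^n$. A \emph{multiplier} is defined in the same way, but with $a=u^n$. In both cases, the \emph{support} $\supp a$ is the set of places $v\notin S$ that divide $N_{L/K}(a)$.
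\end{definition}

We omit $u$ from the notation. If a parameter $a$ and a multiplier $d$ have disjoint supports, then $ad$ is a parameter, the elements of $U$ being multiplied too. Fact \ref{C1} supplies prime parameters and prime multipliers, with prescribed residues and with support outside any given finite set.

Each $v\in\supp a$ splits completely in $L$. Exactly one prime $\fp$ above $v$ divides $a$, and $v_\fp(a)=1$. So $L_\fp=K_v$, and $\sigma a$ is a unit at $\fp$ for all $\sigma\neq1$. The notation $\fp\mid a$ always refers to these primes of $\cO_{L,S}$.

For a parameter $a$, put $q(a)=cN(a)\in Q(K)$. For $\fp\mid a$ we have
\begin{equation}\label{Eq:val}
v_\fp(y_1(q(a)))=1,\qquad v_\fp(y_i(q(a)))=0\quad(i\neq1).
\end{equation}
We attach to $a$ a point $x_v(a)\in X_{q(a)}(K_v)$ for each $v\notin\supp a$. For $v\in S$ it is $x_v(u_v)$. For the other $v$ the point $q(a)$ is integral, and we fix any integral point above it.

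\subsection{The function $\Phi$}

Let $a$ be a parameter, $q=q(a)$, and $\alpha\in\cA$. Put $b=[\alpha]$ and choose a lift $b_q\in H^2(X_q)$. On $(X_q)_L$, the difference $b_q-\alpha$ is geometrically trivial. By Lemma \ref{Lem:Leray}(i), it is a well-defined element of $\Br L$. Set
\begin{equation}\label{Eq:Phi}
\Phi(a)(\alpha)=\sum_{v\notin\supp a}\inv_vb_q(x_v(a))+\sum_{\fp\mid a}\inv_\fp(b_q-\alpha).
\end{equation}
There is one term for each place of $K$, and almost all terms are zero. By the reciprocity law, the sum does not depend on the choice of $b_q$. Hence it is additive in $\alpha$, and $\Phi(a)\in\cA^\vee$.

The second sum stands in for local points that may not exist. Indeed, suppose that $L_\fp=K_v$, and that $\alpha$ vanishes at a point $x'_v\in X_q(K_v)=X_q(L_\fp)$. Then
\begin{equation}\label{Eq:compare}
\inv_vb_q(x'_v)=\inv_\fp(b_q-\alpha).
\end{equation}

\begin{lemma}\label{Lem:inH}
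For every parameter $a$ we have $\Phi(a)\in\cH$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cA_0$, and take $b_q=\beta_\alpha|_{X_q}$. The terms of \eqref{Eq:Phi} at $S$ add up to zero, by \eqref{Eq:formal} and the choice of $U$. The terms outside $S\cup\supp a$ vanish by integrality. The term at $\fp\mid a$ is $-\inv_\fp\lambda_\alpha(q)$. It is zero because, by \eqref{Eq:val}, $\lambda_\alpha(q)$ is a sum of symbols of units at $\fp$.
\end{proof}

\subsection{The variation formula}

Let $a$ be a parameter or a multiplier. Let $d\in P(L)$ be such that $z_\sigma(d)$ is a unit at $\fp$ for all $\fp\mid a$ and all $\sigma\neq1$. Define $\langle a,d\rangle\in\cA^\vee$ by
\begin{equation}\label{Eq:pair}
\langle a,d\rangle(\alpha)=\sum_{\fp\mid a}\ \sum_{\sigma\in\Gamma\smallsetminus\{1\}}r_\sigma(\alpha)\leg{z_\sigma(d)}{\fp}.
\end{equation}
This pairing takes products to sums in each variable. The map $\alpha\mapsto(r_\sigma(\alpha))_{\sigma\neq1}$ has kernel $\cA_0$, so its dual $\mu_m^{\Gamma\smallsetminus\{1\}}\to\cA^\vee$ has image $\cH$. Hence $\langle a,d\rangle\in\cH$. Moreover:
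\begin{equation}\label{Eq:free}
\begin{minipage}{0.85\linewidth}
If $a$ generates a prime $\fp$ and $d\in L^*$, then $\langle a,d\rangle$ can be given any value in $\cH$ by prescribing non-zero residues for $d$ modulo the primes $\sigma^{-1}\fp$, $\sigma\neq1$.
\end{minipage}
\end{equation}

\begin{proposition}\label{Prop:var}
For each multiplier $d$ there is an element $C(d)\in\cH$ such that
\[
\Phi(ad)=\Phi(a)+\langle a,d\rangle+C(d)
\]
for all parameters $a$ whose support is disjoint from that of $d$.
\end{proposition}

\begin{proof}
Put $D(a)=\Phi(ad)-\Phi(a)-\langle a,d\rangle$. It lies in $\cH$ by Lemma \ref{Lem:inH}. We show that $D(a)-D(a')$ has one and the same value whenever $a,a',d$ have pairwise disjoint supports. This proves that $D$ is constant, since any two parameters can be compared with a common third one.

Fix $\alpha\in\cA$. Let $(a_1,a_2,a_3,a_4)=(ad,a,a'd,a')$ and $q_k=q(a_k)$. The fiber of $W$ above $\theta=(q(a),q(a'),d)\in M(K)$ is $W_\theta=\prod_kX_{q_k}$. Let $b_k\in H^2(X_{q_k})$ lift the value of $[\alpha]$ at $q_k$. By Proposition \ref{Prop:aux}(c), the classes $\gamma_\alpha$ and $\sum_k\varepsilon_kp_k^*b_k$ agree on $\bar W_\theta$. So on $W_\theta$ they differ by an element of $\Br K$, which we absorb into $b_1$. Then
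\begin{equation}\label{Eq:two}
\sum_k\varepsilon_kp_k^*b_k=\gamma_\alpha\ \text{ in }H^2(W_\theta),\qquad\quad
\sum_k\varepsilon_k(b_k-\alpha)=\eta_\alpha(\theta)\ \text{ in }\Br L.
\end{equation}
The second identity follows from the first, because $\Br L$ injects into $H^2((W_\theta)_L)$.

We compute $\sum_k\varepsilon_k\Phi(a_k)(\alpha)$ place by place, using the lifts $b_k$.

If $v$ lies in none of the three supports, its contribution is $\inv_v\gamma_\alpha((x_v(a_k))_k)$. For $v\notin S$ this vanishes by integrality. For $v\in S$ the point has the form \eqref{Eq:quad}, so the contribution does not depend on $a$ or $a'$.

Now let $v$ lie in one of the supports, and let $\fp$ be the prime above $v$ that divides $aa'd$. For every $k$, the term of $\Phi(a_k)(\alpha)$ at $v$ is $\inv_\fp(b_k-\alpha)$. This is the definition if $\fp\mid a_k$, and it follows from \eqref{Eq:compare} and integrality otherwise. By \eqref{Eq:two}, the contribution of $v$ is $\inv_\fp\eta_\alpha(\theta)$. The first entries $\sigma d$, $\sigma\neq1$, of the symbols in \eqref{Eq:eta} are units at $\fp$. By \eqref{Eq:val}, so are the second entries with $j\neq1$. The second entry with $j=1$ has valuation $\nu=1$, $-1$ or $0$, according as $\fp$ divides $a$, $a'$ or $d$. By \eqref{Eq:tame},
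\[
\inv_\fp\eta_\alpha(\theta)=\nu\sum_{\sigma\neq1}r_\sigma(\alpha)\leg{\sigma d}{\fp}.
\]

Adding up, we find that $\sum_k\varepsilon_k\Phi(a_k)-\langle a,d\rangle+\langle a',d\rangle$ does not depend on $a$ or $a'$. This expression is $D(a)-D(a')$.
\end{proof}

\subsection{Three primes}

\begin{proposition}\label{Prop:three}
There is a parameter $a$ such that $\Phi(a)=\varphi$, and such that $y_i(q(a))$ is an $m$-th power in $L_\fp$ for all $\fp\mid a$ and all $i\neq1$.
\end{proposition}

\begin{proof}
Choose $\tilde c\in P(L)$ with $N(\tilde c)=c$ whose coordinates are $S$-units. For instance, let $z_\sigma(\tilde c)=\sigma c$ for one $\sigma$ above each $i\in I$, and $z_\sigma(\tilde c)=1$ for the others. For a parameter $a$, put
\[
\Psi(a)=\Phi(a)-\langle a,\tilde ca\rangle\in\cH.
\]

\emph{Step 1: $\Psi$ takes every value in $\cH$ on the parameters whose support avoids a given finite set.} By Proposition \ref{Prop:var},
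\[
\Psi(ad)=\Psi(a)-\langle d,a\rangle+C'(d),\qquad\text{where }C'(d)=C(d)-\langle d,\tilde cd\rangle\in\cH.
\]
Choose prime multipliers $d_h$, one for each $h\in\cH$. By \eqref{Eq:free} and \ref{C1}, we can then choose a prime parameter $a$ with $\langle d_h,a\rangle=C'(d_h)-h$ for all $h$. Here all supports are taken pairwise disjoint and outside the given set. The values $\Psi(ad_h)=\Psi(a)+h$ run through $\cH$.

\emph{Step 2: the third prime.} By Step 1, there are parameters $a_h$, $h\in\cH$, with pairwise disjoint supports and $\Psi(a_h)=h$. By \ref{C1}, choose a prime multiplier $d$, with support disjoint from all of theirs, such that
\begin{equation}\label{Eq:cong}
z_\sigma(\tilde c\,a_hd)\equiv1\pmod\fp\qquad\text{for all }h\in\cH,\ \fp\mid a_h,\ \sigma\neq1.
\end{equation}
This is possible because \eqref{Eq:cong} prescribes non-zero residues for $d$ modulo the pairwise distinct primes $\sigma^{-1}\fp$. Now $\langle a_h,d\rangle=-\langle a_h,\tilde ca_h\rangle$, so Proposition \ref{Prop:var} gives
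\[
\Phi(a_hd)=\Psi(a_h)+C(d)=h+C(d).
\]
Take $h=\varphi-C(d)$, $a=a_hd$ and $q=q(a)$. Then $\Phi(a)=\varphi$.

\emph{Step 3: the power conditions.} Let $i\neq1$. We have $y_i(q)=\prod_{\sigma|_E=i}z_\sigma(\tilde ca)$, so \eqref{Eq:cong} gives $y_i(q)\equiv1$ modulo each $\fp\mid a_h$. It remains to treat the prime generated by $d$. For $e\in\Hom(\mu_m,\qz)$, the class $\alpha=e\{y_i,y_1\}$ lies in $\cA$, and $[\alpha]=0$. Taking $b_q=0$ in \eqref{Eq:Phi}, we get
\[
0=\varphi([\alpha])=\Phi(a)(\alpha)=-\sum_{\fp\mid a}e\leg{y_i(q)}{\fp}=-e\leg{y_i(q)}{d\cO_{L,S}}.
\]
As $e$ is arbitrary, $y_i(q)$ is an $m$-th power modulo $d$. Hensel's lemma finishes the proof.
\end{proof}

\subsection{Lifting local points}

\begin{proof}[Proof of Theorem \ref{Thm:cyc}]
Take $a$ as in Proposition \ref{Prop:three}, and $q=q(a)$. For $v\notin\supp a$, put $x'_v=x_v(a)$. For $v\in\supp a$, let $\fp\mid a$ be the prime above $v$. In $Q(L_\fp)$ we can write $q=\iota(u)t^m$, and we put
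\[
x'_v=g(u,t)\in X_q(L_\fp)=X_q(K_v).
\]
By Proposition \ref{Prop:aux}(a), every $\alpha\in\cA$ vanishes at this point. So \eqref{Eq:compare} turns \eqref{Eq:Phi} into
\[
([\alpha],x')_{\BM}=\Phi(a)(\alpha)=\varphi([\alpha])\qquad\text{for all }\alpha\in\cA.
\]
By Lemma \ref{Lem:B}(i), both $(-,x')_{\BM}$ and $\varphi$ vanish on $\Bdiv$. Hence they agree on $[\cA]+\Bdiv=B_2$. Finally, $x'\sim_{S_0}x$ by the definition of $x_v(a)$ for $v\in S$.
\end{proof}

\section{Proof of Main Theorem}\label{Sec:proof}

We now prove Theorem \ref{Thm:red}, which implies Theorems \ref{Thm:strong} and \ref{Thm:main} by Section \ref{Sec:strong}. Let $f$, $x$ and $S$ be as in that theorem. Let $J=(B/B_2)^\vee$, a finite subgroup of $B^\vee$.

\subsection{Independent fibers}

By Lemma \ref{Lem:B}(i), the group $\partial B$ is finite. Composing the action with a power map of $Q$ replaces $n$ by a multiple and only shrinks the orbits. So we may assume that $n$ kills $\partial B$. For $b\in B$, write
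\begin{equation}\label{Eq:cubic}
\bar\partial b=\sum_{i<j<k}e_{ijk}(b)\{y_i,y_j,y_k\},\qquad n\,e_{ijk}(b)=0.
\end{equation}
Let $F\supset E(\mu_n)$ be as in Lemma \ref{Lem:B}(ii). Take it so large that the morphism $s$ of \eqref{Eq:s} is defined over $F$, and that for every $b\in B$ the right side of \eqref{Eq:cubic} equals the restriction of $\partial b$ to $H^3(Q_F)$.

Choose distinct finite places $v_\psi\notin S$, one for each $\psi\in J$, that split completely in $F$ and do not divide $n$. By \ref{G1} and \ref{G2}, we may also require that every element of $\Brur X$ be constant on $X(K_{v_\psi})$. For each $\psi$, fix a $K$-embedding $F\subset K_{v_\psi}$ and a uniformizer $\pi_\psi$ of $K_{v_\psi}$. Let $S'=S\cup\{v_\psi:\psi\in J\}$.

Fix $\psi\in J$. Replace the component of $x$ at $v_\psi$ by $s(\pi_\psi)$, and its component at $v_{\psi'}$ by $s(1)$ for each $\psi'\neq\psi$. The new point is still orthogonal to $\Brur X$. Apply Theorem \ref{Thm:cyc} to it, with the set $S'$ and $\varphi=0$. We obtain $q_\psi\in Q(K)$ and $x^\psi\in X_{q_\psi}(\A_K)$ such that
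\begin{equation}\label{Eq:first}
x^\psi\sim_Sx,\qquad(b,x^\psi)_{\BM}=0\quad\text{for all }b\in B_2.
\end{equation}
Points in the same orbit have the same image under $f$ up to $n$-th powers. So, modulo $n$-th powers in $K_{v_{\psi'}}^*$,
\begin{equation}\label{Eq:indep}
y_i(q_\psi)\equiv\begin{cases}\pi_\psi&\text{if }\psi'=\psi\text{ and }i=1,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The fiber product of the translates}

Define
\[
Z=\bigl\{(t,(p_\psi))\in Q\times X^J\ :\ f(p_\psi)=q_\psi t\ \text{ for all }\psi\in J\bigr\}.
\]
Let $t'\in Q$ act by $(t,(p_\psi))\mapsto(t'^nt,(t'\cdot p_\psi))$. Then the projection $Z\to Q$ is a standard fibration, with fibers $Z_t=\prod_\psi X_{q_\psi t}$.

The group $H^2$ of a product of smooth projective rationally connected $\oK$-varieties is the direct sum of the groups $H^2$ of the factors; this is Lemma \ref{Lem:Leray}(i) for a trivial family. Hence $B(Z)=B^J$, and the pairing on $Z_t$ is the sum of the pairings on its factors. Let $\tau_\psi:Q\to Q$ be translation by $q_\psi$. By functoriality,
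\[
\partial\bigl((b_\psi)_\psi\bigr)=\sum_\psi\tau_\psi^*\,\partial b_\psi.
\]

\begin{lemma}\label{Lem:Z}
We have $B_2(Z)=\{(b_\psi)\in B^J:\sum_\psi b_\psi\in B_2\}$ and $B_1(Z)\subset(B_2)^J$.
\end{lemma}

\begin{proof}
By \eqref{Eq:torus}, translations act trivially on $H^3(\bar Q)$. This gives the first assertion.

Let $(b_\psi)\in B_1(Z)$. By the first assertion, $\sum_{\psi}e_{ijk}(b_{\psi})=0$ for all $i<j<k$. Fix $\psi$, and restrict the relation $\sum_{\psi'}\tau_{\psi'}^*\partial b_{\psi'}=0$ to $K_{v_\psi}$. Over this field, \eqref{Eq:indep} shows that $\tau_{\psi'}^*$ fixes the symbols in \eqref{Eq:cubic} if $\psi'\neq\psi$, and that $\tau_\psi^*$ only replaces $y_1$ by $\pi_\psi y_1$. The relation becomes
\[
\sum_{1<j<k}e_{1jk}(b_\psi)\{\pi_\psi,y_j,y_k\}=0\qquad\text{in }H^3(Q_{K_{v_\psi}}).
\]
Fix $1<j<k$, and set all coordinates other than $y_j,y_k$ equal to $1$. Take residues along $y_k=0$, then along $y_j=0$, and then at $v_\psi$, using coefficients prime to the residue characteristic of $v_\psi$. This gives $e_{1jk}(b_\psi)=0$. So $y_1$ does not occur in $\bar\partial b_\psi$. This class is Galois invariant and $\Gamma_K$ permutes the $y_i$ transitively, so no $y_i$ occurs in it. Hence $b_\psi\in B_2$.
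\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:red}]
The points $x^\psi$ form an adelic point of the fiber $Z_1$. By Lemma \ref{Lem:Z} and \eqref{Eq:first}, it is orthogonal to $B_1(Z)$, the image of $H^2(Z)$. By \eqref{Eq:Kummer} it is orthogonal to $\Br Z$, and in particular to $\Brur Z$. Lemma \ref{Lem:Z} also shows that the character
\[
\varphi\bigl((b_\psi)_\psi\bigr)=\sum_{\psi\in J}\psi(b_\psi)
\]
vanishes on $B_1(Z)$.

Apply Theorem \ref{Thm:cyc} to $Z$, with this adelic point, the set $S'$, and the restriction of $\varphi$ to $B_2(Z)$. We obtain $t\in Q(K)$ and points $\tilde x^\psi\in X_{q_\psi t}(\A_K)$ with $\tilde x^\psi\sim_{S'}x^\psi$. Their obstructions $o_\psi=(-,\tilde x^\psi)_{\BM}\in B^\vee$ satisfy
\[
\sum_\psi o_\psi(b_\psi)=\sum_\psi\psi(b_\psi)\qquad\text{whenever }\sum_\psi b_\psi\in B_2.
\]
Placing $b\in B_2$ at the index $0\in J$, and zero elsewhere, shows that $o_0\in J$. Placing $b\in B$ at an index $\psi\neq0$ and $-b$ at the index $0$ shows that
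\[
o_\psi=o_0+\psi\qquad\text{for all }\psi\in J.
\]
Take $\psi=-o_0$, and put $q=q_\psi t$ and $x'=\tilde x^\psi$. Then $x'$ is orthogonal to all of $B$, and $x'\sim_Sx$.

Since $x'\sim_{S'}x^\psi$, the congruences \eqref{Eq:indep} hold with $q$ in place of $q_\psi$. Let $w$ be the valuation of $F$ induced by $F\subset K_{v_\psi}$. For $\sigma\in\Gal(F/K)$, the integer $w(\sigma^{-1}(y_i(q)))$ is congruent modulo $n$ to $1$ if $i=\sigma|_E$, and to $0$ otherwise. So the $y_i(q)$ are linearly independent in $F^*/F^{*n}$. By Lemma \ref{Lem:B}(ii), the group $B$ surjects onto $\Br X_q/\im\Br K$. Therefore $x'\in X_q(\A_K)^{\Br X_q}$.
\end{proof}

\end{document}
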